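\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bo}{B_{\mathrm{out}}}
\newcommand{\Bi}{B_{\mathrm{in}}}

\begin{document}

\title{A short proof of the critical surface theorem for enhanced
random sequential adsorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let particles with nearest-neighbour exclusion be deposited on $\BZ^2$, at
rate $\lambda$ on even sites and rate $1$ on odd sites. The final state
divides the lattice into an even and an odd phase. In each unit square, a coin
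with bias $p$ decides which phase may use the diagonals. Daniels and Penrose
proved that the parameters $(\lambda,p)$ for which the two phases percolate are
separated by a critical curve through $(1,1/2)$, on which neither percolates.
We give a short proof of their theorem. It includes the cases $p=0$ and $p=1$,
which they left as a conjecture, and shows that the whole curve is the graph of
a bi-Lipschitz function.
\end{abstract}
\textbf{Key words:} Random sequential adsorption, dependent percolation,
influence, enhancement
\newline
\textbf{MSC:} 60K35, 82B43

\section{Introduction}
\label{secintro}

In random sequential adsorption (RSA), particles land on a surface one after
another, and each stays for ever unless it conflicts with one already there;
see \cite{Evans} for the physical background. We are concerned with the
following lattice version. Call $x=(u,v)\in\BZ^2$ even or odd according to the
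parity of $u+v$. The sites have independent exponential arrival times $T_x$,
of rate $\lambda_x=\lambda>0$ if $x$ is even and $\lambda_x=1$ if $x$ is odd.
A site is {\em blocked} if one of its four neighbours is occupied before its
own arrival time, and otherwise it becomes {\em occupied} at that time.
Occupied even sites and blocked odd sites are coloured black, and all other
sites white.

The {\em enhanced} model, introduced by Penrose and Rosoman \cite{PR}, has an
additional {\em diamond} site at the centre of each unit square, adjacent to
the four corners of that square. Independently of everything else, each diamond
is black with probability $p\in[0,1]$ and white otherwise. In the enlarged
graph the black sites form the {\em even phase} and the white sites the
{\em odd phase}. A phase {\em percolates} if it has an infinite component; by
ergodicity this has probability $0$ or $1$. With $\inf\emptyset=\infty$ and
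$\sup\emptyset=0$, put
\begin{align*}
\lambda_c^+(p)&:=\inf\{\lambda:\text{the even phase percolates at }(\lambda,p)\},\\
\lambda_c^-(p)&:=\sup\{\lambda:\text{the odd phase percolates at }(\lambda,p)\}.
\end{align*}

\begin{theorem}
\label{thmmain}
(i) For every $p\in[0,1]$ we have $\lambda_c^-(p)=\lambda_c^+(p)$, and the
common value $\lambda_c(p)$ lies in $(0,\infty)$.

(ii) For every $p\in[0,1]$, neither phase percolates at $(\lambda_c(p),p)$.

(iii) We have $\lambda_c(1/2)=1$.

(iv) There is a constant $C\in(0,\infty)$ such that
\[
C^{-1}(q-p)\le\lambda_c(p)-\lambda_c(q)\le C(q-p),\qquad 0\le p<q\le1 .
\]
Thus $\lambda_c$ and its inverse are strictly decreasing and Lipschitz.
\end{theorem}

This contains the main result of Daniels and Penrose \cite[Theorem 1.1]{DP}.
There the equality in (i) is proved for $0<p<1$ and conjectured for $p=0,1$,
and the Lipschitz bounds are stated on intervals that omit one or both
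endpoints.

The proof in \cite{DP} follows the scheme of Bollob\'as and Riordan \cite{BR},
combining a Russo--Seymour--Welsh (RSW) estimate, a sharp threshold on a torus
and a finite-size criterion. To obtain the threshold it discretises time, proves
a new inequality for discrete product spaces, and absorbs the discretisation
error by means of a third parameter. It also relies on the lengthy comparison of
pivotal probabilities in \cite{PR}.

We keep the scheme, but need neither discretisation nor a third parameter, and
we prove the comparison afresh. There are three ingredients. First, the model is
a bond percolation on the square lattice with all the symmetries of that
lattice, so the RSW theorem of K\"ohler-Schindler and Tassion \cite{KST} applies
as it stands. Second, the law of the arrival times given the final configuration
has an explicit density (Section \ref{secjam}). This separates the spread of a
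perturbation from the geometry of the clusters. Third, a pivotal box can be
converted into a pivotal diamond by inserting a ring with one gap in it (Section
\ref{secbox}). Together the last two bound the total influence of the arrival
times by the derivative in $p$, up to a vanishing error. That one estimate gives
the strict monotonicity of the curve and, through the inequality of Bourgain,
Kahn, Kalai, Katznelson and Linial \cite{BKKKL}, the sharp threshold. Apart from
\cite{KST} and \cite{BKKKL} we use only standard tools of percolation theory,
and no result of \cite{DP} or \cite{PR} is assumed.

Several of our ideas come from earlier work. Comparing pivotal probabilities by
local modification is the method of Aizenman and Grimmett \cite{AG}; see
\cite{BBR} for the care that its combinatorial step demands. From \cite{PR} we
take the idea of summing over the range of a perturbation, so that a factorial
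gain beats an exponential cost, and the device of early and late arrivals in
Lemma \ref{lemenergy}. Monotonicity and positive association for RSA are known
from \cite{PS}. Deriving a threshold from influences and symmetry is due to
Friedgut and Kalai \cite{FK}, and Duncan, Kahle and Schweinhart \cite{DKS}
apply it to cycles that wind around a torus. Lemma \ref{lemopen} is a standard
type of argument, a general form of which, also based on \cite{KST}, is given by
Baldasso \cite{Baldasso}.

\section{Proof of Theorem \ref{thmmain}}
\label{secproof}

Here we collect the basic properties of the model and deduce the theorem from
two differential inequalities, whose proofs occupy the remaining sections.

We begin by redrawing the lattice. The map
$(u,v)\mapsto\frac12(u+v-1,v-u-1)$ sends the odd sites to the vertices of the
square lattice, the even sites to the centres of its faces, and the diamonds to
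the midpoints of its edges. We use this picture from now on. A {\em site} is
thus a vertex or a face, two sites are {\em neighbours} if one is a corner of
the other, and distances between sites refer to this relation. Each edge $e$
carries a {\em coin} $\xi_e$, equal to $1$ if its diamond is black and to $0$
otherwise. Define a bond configuration $\omega$ by declaring $e$ to be
\begin{itemize}
\item open if it is a side of an occupied face,
\item closed if it has an occupied end,
\item in all other cases, open if and only if $\xi_e=1$.
\end{itemize}
The first two cases are mutually exclusive.

The even phase percolates if and only if $\omega$ has an infinite open cluster.
Indeed, the ends of an open edge are black, and are joined through a black face
or a black diamond. Conversely, regard a black face as belonging to the cluster
of its four sides, which are open. Then two black sites that are neighbours, or
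are adjacent to the same black diamond, belong to the same open cluster. In the
same way the odd phase percolates if and only if the dual configuration
$\omega^*$ does. Exchanging vertices with faces and multiplying all times by
$\lambda$ gives the {\em duality} relation: up to a translation, $\omega^*$ at
$(\lambda,p)$ has the law of $\omega$ at $(1/\lambda,1-p)$.

We also consider the model on the torus $\BT_n:=(\BZ/n\BZ)^2$, always with
$n\ge36$. Ties between arrival times have probability zero, and are broken by a
fixed ordering of the sites. The set $I$ of occupied sites obeys the recursion
\begin{equation}
\label{eqrec}
x\in I\quad\Longleftrightarrow\quad\text{no neighbour $y$ of $x$ has $y\in I$
and $T_y<T_x$},
\end{equation}
which on $\BT_n$ clearly has a unique solution. A self-avoiding path of sites
with $k$ steps contains at least $\lfloor k/2\rfloor$ vertices, whose times are
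independent and identically distributed. So the probability that the times
decrease along some $k$-step path from $x$ is at most $4^k/\lfloor k/2\rfloor!$.
If there is no such path, (\ref{eqrec}) determines the state of $x$ from the
times within distance $k$. In particular the model is well defined in the plane.
Let $G_m$ be the event that no $m$-step path with decreasing times starts in
$[-4m,4m]^2$. Then $\BP(G_m)\to1$. The event $G_m$ depends only on the variables
in $[-5m,5m]^2$, and when it occurs these variables determine $\omega$ in
$[-3m,3m]^2$, by the same rule in the plane as on $\BT_n$ with $n>10m$.

\begin{lemma}
\label{lemchain}
On $\BT_n$, let $I'$ be the occupied set obtained by changing the single time
$T_x$. For each $z\in I\triangle I'$ there is a self-avoiding path of sites
$x=z_0,z_1,\ldots,z_k=z$ which alternates between $I\setminus I'$ and
$I'\setminus I$, and satisfies $T_{z_1}<\cdots<T_{z_k}$. Moreover, $\omega$ is
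a decreasing function of the times at faces and an increasing function of the
times at vertices and of the coins.
\end{lemma}

\begin{proof}
Let $z\in I\triangle I'$ with $z\ne x$. In the process in which $z$ is blocked,
it has an occupied neighbour $y$ that arrives earlier. In the other process $z$
is occupied, so $y$ is not. Repeat with $y$ in place of $z$. The times decrease
until $x$ is reached, so this yields the path.

Suppose $x$ is a face and $T_x$ is decreased. If $I'\ne I$ then
$x\in I\triangle I'$. An earlier arrival cannot turn $x$ from occupied to
blocked, so $x\in I'\setminus I$. By the alternation, all faces of
$I\triangle I'$ lie in $I'$ and all its vertices lie in $I$. Hence no open edge
is closed by the change. The case of a vertex is dual, and that of a coin is
obvious.
\end{proof}

The planar configuration is an almost sure limit of configurations on tori, so
it has the same monotonicity. Therefore $\omega$ is stochastically increasing in
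$\lambda$ and $p$. It is also positively associated, in the plane and on
$\BT_n$, by Harris's inequality \cite{Harris} that increasing functions of
independent random variables are positively correlated. Its law is invariant
under the symmetries of the lattice. We may thus use the following result, which
is the case $\rho=3$ of \cite[Theorem 1]{KST}. Write $\mathcal C(k,m)$ for the
event that $[-k,k]\times[-m,m]$ has an open crossing from left to right.

\begin{lemma}[K\"ohler-Schindler and Tassion]
\label{lemRSW}
There is an increasing homeomorphism $\psi$ of $[0,1]$ such that
$\BP[\mathcal C(3m,m)]\ge\psi(\BP[\mathcal C(m,3m)])$ for all $m\ge1$ and every
positively associated bond percolation on $\BZ^2$ that is invariant under the
symmetries of $\BZ^2$.
\end{lemma}

Put $g_m:=\BP[\mathcal C(m,3m)]$. Let $\cS$ and $\cS'$ be the sets of
$(\lambda,p)$ for which the even and the odd phase, respectively, percolate.

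\begin{lemma}
\label{lemopen}
If $\limsup_m g_m=1$ then $(\lambda,p)\in\cS$. The sets $\cS$ and $\cS'$ are
disjoint, and open in $(0,\infty)\times[0,1]$.
\end{lemma}

\begin{proof}
Let $H_m$ be the event that $G_m$ occurs and that both $[-3m,3m]\times[-m,m]$
and $[-m,m]\times[-3m,3m]$ have open crossings the long way. Call $z\in\BZ^2$
good if the translate of $H_m$ by $2mz$ occurs. The crossings belonging to
adjacent good points meet, and the good points form a site percolation whose
range of dependence is bounded independently of $m$. Such a process percolates
once its density is close enough to $1$ \cite{LSS}. So there is an absolute
constant $\kappa>0$ such that
\begin{equation}
\label{eqcrit}
\BP(H_m)>1-\kappa\ \text{ for some }m
\end{equation}
implies $(\lambda,p)\in\cS$. By Lemma \ref{lemRSW}, $\limsup g_m=1$ implies
(\ref{eqcrit}).

Conversely, let $(\lambda,p)\in\cS$. An open path from $[-m,m]^2$ to the
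boundary of $[-3m,3m]^2$ crosses one of four $2m\times6m$ rectangles the short
way. By positive association, $(1-g_m)^4$ is therefore at most the probability
that no infinite cluster meets $[-m,m]^2$. Hence $g_m\to1$, and so
$\BP(H_m)\to1$. Thus (\ref{eqcrit}) characterises $\cS$. Since $H_m$ depends on
finitely many variables, $\BP(H_m)$ is continuous in $(\lambda,p)$, and $\cS$ is
open. By duality so is $\cS'$. Finally, at a point of $\cS\cap\cS'$ both $H_m$
and its analogue for $\omega^*$ would have probability tending to $1$. This is
impossible, since the horizontal crossing in the former would meet the vertical
dual crossing in the latter.
\end{proof}

A closed walk on $\BT_n$ lifts to a walk in $\BZ^2$ from some $v$ to $v+nw$; we
call $w\in\BZ^2$ its {\em winding}. Let $A=A_n$ be the set of bond
configurations on $\BT_n$ having an open closed walk, or equivalently an open
cycle, with non-zero winding. Put
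\[
h_n(\lambda,p):=\BP(\omega\in A_n).
\]
This is a rational function of $\lambda$ and a polynomial in $p$, and it is
nondecreasing in both.

\begin{lemma}
\label{lemtorus}
If $\limsup_n h_n(\lambda,p)=1$ then $(\lambda,p)\in\cS$. If
$\liminf_n h_n(\lambda,p)=0$ then $(\lambda,p)\in\cS'$.
\end{lemma}

\begin{proof}
Let $m=\lfloor n/11\rfloor$, and cover $\BT_n$ by $K$ translates of $[-m,m]^2$,
where $K$ is an absolute constant. A cycle with non-zero winding meets one of
these squares and leaves the concentric square of side $6m$. So it crosses one
of $4K$ fixed $2m\times6m$ rectangles the short way. Each such crossing has
probability $g_m+o(1)$, because $\BP(G_m)\to1$. Positive association gives
$1-h_n\ge(1-g_m+o(1))^{4K}$, and the first claim follows from Lemma
\ref{lemopen}.

If $\omega\notin A_n$, then no open cluster of the periodic lift of $\omega$
contains two copies of a vertex, so each has at most $n^2$ vertices. A square of
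side $2n^2$ then has no open crossing, and hence has a dual crossing. The latter
visits two copies of some face, so $\omega^*$ has a cycle with non-zero winding.
Thus $h_n(\lambda,p)+h_n(1/\lambda,1-p)\ge1$, and the second claim follows from
the first by duality.
\end{proof}

The two differential inequalities are as follows. They are proved in Sections
\ref{secupper} and \ref{seclower}.

\begin{proposition}
\label{propupper}
For all $n$, $\lambda$ and $p$,
\[
(1-p)\frac{\partial h_n}{\partial p}\le64(1+\lambda)
\frac{\partial h_n}{\partial\lambda}.
\]
\end{proposition}

\begin{proposition}
\label{proplower}
Let $\eps\in(0,1/2]$. There are a constant $c>0$ and a sequence $\eta_n\to0$
such that for all $n$ and all $(\lambda,p)\in[\eps,1/\eps]\times[\eps,1]$,
\begin{align}
\frac{\partial h_n}{\partial p}+\eta_n&\ge c\,h_n(1-h_n)\log n,
\label{eqsharp}\\
\frac{\partial h_n}{\partial p}+\eta_n&\ge c\,\frac{\partial h_n}{\partial\lambda}.
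\label{eqcomp}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain}]
By monotonicity and Lemma \ref{lemopen}, the functions $\lambda_c^\pm$ are
nonincreasing and $\lambda_c^-\le\lambda_c^+$. By duality,
$\lambda_c^-(p)=1/\lambda_c^+(1-p)$. We claim that
\begin{equation}
\label{eqjump}
(\lambda,p)\notin\cS'\ \text{ and }\ p<p'\le1\quad\Longrightarrow\quad
\limsup_{n\to\infty}h_n(\lambda,p')=1 .
\end{equation}
Increasing $p$ slightly, we may assume $p>0$. Lemma \ref{lemtorus} gives
$\liminf h_n(\lambda,p)>0$. If the conclusion failed, $h_n(1-h_n)$ would be
bounded away from zero on $\{\lambda\}\times[p,p']$ for large $n$. Integrating
(\ref{eqsharp}) would then give $h_n(\lambda,p')\to\infty$, which is absurd.

Now let $0\le q\le p<p'<1$ and $\lambda>\lambda_c^-(p)$. Define $\ell(t)$ for
$0\le t\le p'$ by
\[
1+\ell(t)=(1+\lambda)\Big(\frac{1-t}{1-p'}\Big)^{64}.
\]
Then $\ell'(t)=-64(1+\ell(t))/(1-t)$, so $h_n(\ell(t),t)$ is nonincreasing in
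$t$ by Proposition \ref{propupper}. Hence $h_n(\ell(q),q)\ge h_n(\lambda,p')$,
and $(\ell(q),q)\in\cS$ by (\ref{eqjump}) and Lemma \ref{lemtorus}. Letting
$p'\downarrow p$ and $\lambda\downarrow\lambda_c^-(p)$, we obtain
\begin{equation}
\label{eqlip}
1+\lambda_c^+(q)\le(1+\lambda_c^-(p))\Big(\frac{1-q}{1-p}\Big)^{64},
\qquad0\le q\le p<1 .
\end{equation}
The case $q=p$ shows that $\lambda_c^+(p)=\lambda_c^-(p)$ for $p<1$, and duality
extends this to $p=1$. We now have
\begin{equation}
\label{eqdual}
\lambda_c(p)=1/\lambda_c(1-p),
\end{equation}
which gives (iii). Taking $q=0$ and $p=1/2$ in (\ref{eqlip}) shows that
$\lambda_c(0)<\infty$, whence $\lambda_c(1)>0$. This proves (i). Part (ii) holds
because $\cS$ and $\cS'$ are open.

Since $\lambda_c$ is bounded away from $0$ and $\infty$, (\ref{eqdual}) allows
us to prove each inequality in (iv) on either half of $[0,1]$. The upper bound
on $[0,1/2]$ follows from (\ref{eqlip}). For the lower bound, choose
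$\eps\le1/2$ with $[\lambda_c(1)/2,\lambda_c(0)]\subset[\eps,1/\eps]$, and take
$c$ from Proposition \ref{proplower}, reduced if necessary so that
$c\le\lambda_c(1)$. Let $1/2\le p<p'<q\le1$. Integrating (\ref{eqcomp}) along a
line segment gives
\[
h_n(\lambda_c(p)-c(q-p'),q)\ge h_n(\lambda_c(p),p')-\eta_n .
\]
The right side has upper limit $1$ by (ii) and (\ref{eqjump}). So
$\lambda_c(q)\le\lambda_c(p)-c(q-p')$ by Lemma \ref{lemtorus}, and it remains to
let $p'\downarrow p$.
\end{proof}

\section{Conditioning on the occupied set}
\label{secjam}

From here on we work on $\BT_n$. Call a set $J$ of sites {\em jammed} if no two
of its sites are neighbours and every site outside $J$ has a neighbour in $J$.
The occupied set is always jammed. For jammed $J$ and $z\notin J$, let
$\tau_z^J$ be the earliest arrival time among the neighbours of $z$ in $J$.
Since (\ref{eqrec}) has a unique solution,
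\begin{equation}
\label{eqjam}
\{I=J\}=\bigcap_{z\notin J}\{T_z>\tau_z^J\}.
\end{equation}
Both lemmas of this section are consequences of this identity. Put
$\mu:=\min(1,\lambda)$ and $M:=4(1+\lambda)$.

\begin{lemma}
\label{lemdensity}
Let $J$ be jammed and let $y_1,\ldots,y_k\in J$ be distinct. Given $I=J$, the
joint density of $T_{y_1},\ldots,T_{y_k}$ is at most
$\prod_{i=1}^kMe^{-\mu t_i}$.
\end{lemma}

\begin{proof}
Integrate out the times outside $J$ in (\ref{eqjam}). The conditional density of
$(T_y)_{y\in J}$ is seen to be proportional to
\[
\exp\Big(-\sum_{y\in J}\lambda_yt_y-\sum_{z\notin J}\lambda_z
\min\{t_y:y\in J\text{ is a neighbour of }z\}\Big).
\]
As a function of any one $t_y$, the exponent has slope between $-M$ and $-\mu$.
So the density $f$ of $T_y$, given $I=J$ and the other times in $J$, satisfies
$f(0)e^{-Mt}\le f(t)\le f(0)e^{-\mu t}$. Integrating the first inequality gives
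$f(0)\le M$, and hence $f(t)\le Me^{-\mu t}$. By averaging, this bound persists
when we condition on only some of the other times in $J$. Apply it to
$y_1,\ldots,y_k$ in turn.
\end{proof}

\begin{lemma}
\label{lemenergy}
Let $\lambda\in[\eps,1/\eps]$. There is a constant $c=c(\eps)\in(0,1)$ such that
$\BP(I=J')\ge c^{|J\triangle J'|}\,\BP(I=J)$ for all jammed sets $J$ and $J'$.
\end{lemma}

\begin{proof}
Let $D=J\triangle J'$, let $Y$ consist of the sites of $J'$ within distance $2$
of $D$, and let $Z$ be the set of their neighbours. Then $|Y\cup Z|\le25|D|$.
Let $U$ be the event that $T_z>\tau_z^{J'}$ for all $z\notin J'\cup Z$. Each
such $z$ is at distance at least $2$ from $D$, since otherwise its neighbours in
$J'$ would lie in $Y$. Hence $z\notin J$ and $\tau_z^J=\tau_z^{J'}$. By
(\ref{eqjam}), $\BP(U)\ge\BP(I=J)$.

The event $U$ does not involve the times in $Y\cup Z$. Independently of $U$, and
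with probability at least $c^{|D|}$, all times in $Y$ are less than $1$ and all
times in $Z$ exceed $1$. If this happens together with $U$, then $I=J'$ by
(\ref{eqjam}).
\end{proof}

\section{Pivotal boxes}
\label{secbox}

Say that an edge is {\em pivotal} if changing its coin changes whether
$\omega\in A$. Russo's formula, applied conditionally on the arrival times,
gives
\begin{equation}
\label{eqrusso}
\frac{\partial h_n}{\partial p}=\sum_e\BP(e\text{ is pivotal}).
\end{equation}
We shall bound the probability that a box is pivotal in terms of this sum.

It is convenient to describe a configuration by its faces. For any set $B$ of
faces, let $V(B)$ be the set of their corners. Let $J(B)$ consist of the
vertices outside $V(B)$ and the faces with all four corners in $V(B)$. This set
is always jammed, and $J(B)=I$ when $B$ is the set of occupied faces. Write
$\omega(B,\xi)$ for the bond configuration determined by $J(B)$ and the coins
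$\xi$. Explicitly, $e$ is open if and only if both its ends lie in $V(B)$, and
either $\xi_e=1$ or $e$ is a side of a face with all four corners in $V(B)$.
Thus $\omega(B,\xi)$ is increasing in $B$ and in $\xi$.

Fix a face $o$, label the faces by their displacement from $o$, and let
$\|\cdot\|$ denote the maximum-norm distance from $o$ on the torus. For an
integer $s$ with $3\le s\le n/3$, put
\[
Q_s:=\{z:\|z\|\le s\},\qquad\Gamma:=\{z:\|z\|=s\},
\]
and let $E$ be the set of sides of the faces $z$ with $s\le\|z\|\le s+3$. Since
$n\ge36$, the vertices of $\Delta:=V(Q_{s+2})$ induce a planar square, in which
every closed walk has winding zero. We say that $Q_s$ is {\em pivotal} for
$(B,\xi)$ if
\[
\omega(B\setminus Q_s,\xi)\notin A\quad\text{and}\quad\omega(B\cup Q_s,\xi)\in A.
\]

Two faces {\em touch} if a corner of one is equal or adjacent to a corner of the
other. This means that their displacement lies in $\{-2,\ldots,2\}^2$ and is not
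$(\pm2,\pm2)$. Two faces a knight's move apart have no common corner, and
exactly one edge joins a corner of one to a corner of the other.

\begin{lemma}
\label{lemarc}
Suppose the face $b\notin Q_s$ touches a face of $Q_s$. Then the faces of
$\Gamma$ that touch $b$ form a nonempty arc $\Gamma_b$ of the ring $\Gamma$, and
this arc has an end $b^*$ which is a knight's move from $b$.
\end{lemma}

\begin{proof}
By symmetry we may take $b=(k,s+j)$ with $j\in\{1,2\}$ and $0\le k\le s+1$. A
face $(i,s)$ of the top row of $\Gamma$ touches $b$ if and only if
$|i-k|\le3-j$. These faces form an interval with left end $b^*=(k+j-3,s)$, and
$b-b^*=(3-j,j)$. The only other face of $\Gamma$ that can touch $b$ is
$(s,s-1)$, and if it does then so does $(s,s)$.
\end{proof}

\begin{lemma}
\label{lemring}
Suppose $Q_s$ is pivotal for $(B,\xi)$. Then some edge is pivotal for a pair
$(B',\xi')$, and lies in $E$, where $B'$ differs from $B$ only at faces $z$ with
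$s-1\le\|z\|\le s+2$, and $\xi'$ is obtained from $\xi$ by raising some coins in
$E$ to $1$.
\end{lemma}

\begin{proof}
Let $\xi^+$ be $\xi$ with all coins in $E$ set to $1$. Put
$\Bo:=B\setminus Q_s$ and $\Bi:=B\cap Q_{s-2}$, so that no face of $\Bi$ touches
a face of $\Bo$.

Suppose first that $\omega(\Bo,\xi^+)\in A$, and take $B'=\Bo\cup\Bi$. Then
$\omega(B',\xi)$ is the vertex-disjoint union of $\omega(\Bo,\xi)$ and a
configuration inside $\Delta$, so it is not in $A$. On the other hand
$\omega(B',\xi^+)\in A$. Raising the coins one at a time, we meet a pivotal edge
of $E$.

Suppose from now on that $\omega(\Bo,\xi^+)\notin A$. We take $\xi'=\xi^+$ and
omit the coins from the notation. The purpose of $E$ is to ensure the following.
\begin{itemize}
\item[$(*)$] Let $B_1$ and $B_2$ agree outside $Q_{s+2}$. An edge with both ends
in $V(B_1)\cap V(B_2)$, and at least one end in $V(\Bo)$, has the same state in
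$\omega(B_1)$ and $\omega(B_2)$.
\end{itemize}
Indeed, the two faces bordering such an edge have norm at least $s$. If either
has norm at most $s+3$, the edge lies in $E$ and is open in both configurations.
Otherwise neither has a corner in $\Delta$, and the state of the edge does not
depend on the faces in $Q_{s+2}$.

{\em Step 1: finding two tips.}
Let $F\subset Q_{s+2}$ be the set of faces of $\Bo$ that touch a face of $Q_s$.
Take an open cycle with non-zero winding in $\omega(B\cup Q_s)$. It meets
$V(Q_s\cup F)$, for otherwise it would be open in $\omega(\Bo)$ by $(*)$. Cut it
at its visits to $V(Q_s\cup F)$, and close up each piece by an arbitrary path in
$\Delta$. The resulting windings add up to that of the cycle, so some piece
$\pi$ has non-zero winding when closed up in $\Delta$. In particular $\pi$ is
not a single edge. Its inner vertices lie in $V(\Bo\setminus F)$. Its two ends
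are adjacent to inner vertices, so by the definition of $F$ they are not in
$V(Q_s)$. They are therefore corners of faces $a,b\in F$, which we name so that
$|\Gamma_a|\ge|\Gamma_b|$.

{\em Step 2: inserting the ring.}
Put
\[
W:=(\Gamma\setminus\Gamma_b)\cup\{b^*\},\qquad
O:=(\Bo\setminus F)\cup\{a,b\},\qquad B':=O\cup W\cup\Bi ;
\]
see Figure \ref{figring}. By Lemma \ref{lemarc}, $W$ is an arc of $\Gamma$ or
the whole of $\Gamma$. It omits only $|\Gamma_b|-1<|\Gamma_a|$ faces of
$\Gamma$, so it contains a face touching $a$. Its only face touching $b$ is
$b^*$. Let $e$ be the unique edge joining $b$ to $b^*$. Every edge from
$V(\Bo)$ to $V(Q_s)$ lies in $E$, and in particular $e\in E$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[gray!40] (-4,-0.5) grid (8,3.5);
\foreach \i in {-4,-3,-2,-1,2,3,4,5,6,7}
  {\filldraw[fill=gray!30,thick] (\i,0) rectangle ++(1,1);}
\foreach \i in {0,5}
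  {\filldraw[fill=gray!30,thick] (\i,2) rectangle ++(1,1);}
\draw[thick] (5,1)--(5,2) (6,1)--(6,2);
\draw[line width=2.2pt] (0,1)--(0,2);
\node at (0.5,2.5) {$b$};
\node at (5.5,2.5) {$a$};
\node at (-0.5,0.5) {$b^*$};
\node at (-0.35,1.5) {$e$};
\node at (-4.6,0.5) {$W$};
\end{tikzpicture}
\caption{The top row of $W$, when both tips lie above it. The two shaded parts
of the row are joined around the rest of the ring.}
\label{figring}
\end{figure}

{\em Step 3: the edge $e$ is pivotal.}
In $\omega(B')$ the path $\pi$ is open by $(*)$. So are the sides of $a$, $b$
and the faces of $W$, and so are all edges joining $a$ or $b$ to $W$. These
close up $\pi$ within $\Delta$, and hence $\omega(B')\in A$.

Consider next an open cycle of $\omega(B')$ that avoids $e$. If it avoids $V(O)$
then it lies in $\Delta$ and has winding zero. Otherwise consider its excursions
out of $V(O)$, which run through $V(W\cup\Bi)$. The only faces of $O$ touching a
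face of $W\cup\Bi$ are $a$ and $b$, and the only edge by which an excursion
could leave or reach $b$ is $e$. So every excursion begins and ends at corners
of $a$. Replace each one by a path along the sides of $a$. This does not alter
the winding, because the replacement takes place within $\Delta$. The new closed
walk has all its vertices in $V(O)\subset V(\Bo)$, so it is open in
$\omega(\Bo)$ by $(*)$. Its winding is therefore zero.

Thus closing $e$ takes $\omega(B')$ out of $A$. It follows that $e$ is not a
side of a face with all corners in $V(B')$, since the other three sides of that
face would provide an open detour. So the state of $e$ is decided by its coin,
and $e$ is pivotal.
\end{proof}

Let $\cP_s(o)$ be the event that the box $Q_s$ centred at $o$ is pivotal for the
occupied faces and the coins. It is determined by $(I,\xi)$.

\begin{lemma}
\label{lembox}
Let $(\lambda,p)\in[\eps,1/\eps]\times[\eps,1]$. There is a constant
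$C=C(\eps)$ such that
\[
\sum_o\BP(\cP_s(o))\le C^s\,\frac{\partial h_n}{\partial p},\qquad3\le s\le n/3 .
\]
\end{lemma}

\begin{proof}
To each value of $(I,\xi)$ in $\cP_s(o)$ assign the value $(J(B'),\xi')$ given
by Lemma \ref{lemring}. The sets $I=J(B)$ and $J(B')$ can differ only at the
faces with $s-2\le\|z\|\le s+3$ and their corners, and the coins only in $E$.
These are $O(s)$ fixed positions, so each image has at most $2^{O(s)}$
preimages. By Lemma \ref{lemenergy}, and because coins are only raised, each
image is at least $c^{O(s)}\eps^{|E|}$ times as likely as any of its preimages.
Hence
\[
\BP(\cP_s(o))\le C^s\sum_{e\in E}\BP(e\text{ is pivotal})
\]
for a suitable $C$. Each edge belongs to $E$ for $O(s)$ choices of $o$. Sum over
$o$, use (\ref{eqrusso}), and increase $C$.
\end{proof}

\section{Proof of Proposition \ref{propupper}}
\label{secupper}

Let $x$ be a face. By Lemma \ref{lemchain} there is a threshold
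$\theta_x\in[0,\infty]$, depending on the variables other than $T_x$, such that
$\omega\in A$ if $T_x<\theta_x$ and $\omega\notin A$ if $T_x>\theta_x$. Thus
$h_n=\BE[1-e^{-\lambda_x\theta_x}]$. Differentiating with respect to the rate at
each face in turn gives
\begin{equation}
\label{eqderiv}
\frac{\partial h_n}{\partial\lambda}
=\sum_{x\text{ face}}\BE[\theta_xe^{-\lambda\theta_x};\,\theta_x<\infty]
=\sum_{x\text{ face}}\BE[\theta_x;\,\omega\notin A].
\end{equation}

\begin{proof}[Proof of Proposition \ref{propupper}]
Let $e$ be the bottom or left side of the face $x$, and let $K_e$ be the event
that $e$ is pivotal and $\xi_e=0$. On $K_e$ we have $\omega\notin A$, and $x$ is
blocked, at the time $\tau_x^I<T_x$. If $T_x$ is replaced by any $t<\tau_x^I$,
then $x$ becomes occupied. This opens $e$ and closes no edge, so it brings
$\omega$ into $A$. Hence $\theta_x\ge\tau_x^I$ on $K_e$.

When $x$ is blocked, Lemma \ref{lemdensity} with $k=1$ gives
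$\BP(\tau_x^I\le t\mid I)\le4Mt$, so that $\BE[\tau_x^I\mid I]\ge1/(8M)$. Since
$K_e$ is determined by $I$ and the coins, which are independent of the times,
\[
\BE[\theta_x;\,\omega\notin A]\ge\frac{\BP(K_e)}{8M}
=\frac{(1-p)\,\BP(e\text{ is pivotal})}{8M}.
\]
Sum over $e$, noting that each face occurs twice. By (\ref{eqrusso}) and
(\ref{eqderiv}) we obtain the result, with $16M=64(1+\lambda)$.
\end{proof}

\section{Proof of Proposition \ref{proplower}}
\label{seclower}

Call a site $x$ {\em pivotal} if some change of $T_x$ alone changes whether
$\omega\in A$. The main estimate is the following.

\begin{lemma}
\label{leminfl}
There are a constant $C$ and a sequence $\delta_n\to0$, depending only on
$\eps$, such that for $(\lambda,p)\in[\eps,1/\eps]\times[\eps,1]$,
\[
\sum_{x}\BP(x\text{ is pivotal})\le C\,\frac{\partial h_n}{\partial p}+\delta_n .
\]
\end{lemma}

\begin{proof}
For $r\ge0$ let $L_r(x)$ be the event that there is a self-avoiding path
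$x,z_1,\ldots,z_r$ of alternately occupied and blocked sites with
$T_{z_1}<\cdots<T_{z_r}$. By Lemma \ref{lemdensity}, given $I$, any $k$
specified occupied sites have increasing times with probability at most
$(M/\mu)^k/k!$. There are at most $4^r$ paths, and an alternating one has at
least $\lfloor r/2\rfloor$ occupied sites among $z_1,\ldots,z_r$. So for some
$C_1=C_1(\eps)$,
\begin{equation}
\label{eqchain}
\BP(L_r(x)\mid I,\xi)\le\alpha_r:=C_1^r/\lfloor r/2\rfloor! .
\end{equation}

Let $o_x$ be $x$ if $x$ is a face, and the face with lower left corner $x$ if
$x$ is a vertex. Suppose $x$ is pivotal. Let $I'$ result from a change of $T_x$
that changes whether $\omega\in A$, and let $r$ be the greatest distance from
$x$ to a site of $I\triangle I'$. By Lemma \ref{lemchain}, $L_r(x)$ occurs. If
$r>n/4$, it follows that $L_{\lfloor n/4\rfloor}(x)$ occurs. If $r\le n/4$, then
$r+3\le n/3$, and the faces of $I$ and $I'$ agree outside the box $Q_{r+3}$
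centred at $o_x$. Exactly one of these two sets of faces gives a configuration
in $A$, so by monotonicity $\cP_{r+3}(o_x)$ occurs. As this last event is
determined by $(I,\xi)$, (\ref{eqchain}) yields
\[
\BP(x\text{ is pivotal})\le\sum_{0\le r\le n/4}\alpha_r\,\BP(\cP_{r+3}(o_x))
+\alpha_{\lfloor n/4\rfloor}.
\]
Sum over the $2n^2$ sites and apply Lemma \ref{lembox}. This completes the
proof, because $\sum_r\alpha_rC^r<\infty$ for every $C$, and
$n^2\alpha_{\lfloor n/4\rfloor}\to0$.
\end{proof}

We combine this with \cite[Theorem 1]{BKKKL} (see also \cite[Section 2]{GJN}).
For measurable $f:[0,1]^N\to\{0,1\}$, the {\em influence} of a coordinate is the
probability that $f$ is not constant on the line in that coordinate direction
through a uniformly random point.

\begin{lemma}[Bourgain, Kahn, Kalai, Katznelson and Linial]
\label{lemBKKKL}
There is an absolute constant $c_0>0$ such that if $f$ has mean $t$, then some
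coordinate has influence at least $c_0\,t(1-t)(\log N)/N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{proplower}]
Generate the $2n^2$ arrival times and $2n^2$ coins from $N=4n^2$ independent
uniform variables, and let $f$ be the indicator of $\{\omega\in A\}$. The
influence of each variable is at most the probability that its site or edge is
pivotal. By translation invariance, each such probability is shared by $n^2$
variables. So Lemma \ref{lemBKKKL} and (\ref{eqrusso}) give
\[
\frac{c_0}{4}\,h_n(1-h_n)\log n\le\frac{\partial h_n}{\partial p}
+\sum_x\BP(x\text{ is pivotal}),
\]
and (\ref{eqsharp}) follows from Lemma \ref{leminfl}.

In (\ref{eqderiv}), the quantity $\theta_xe^{-\lambda\theta_x}$ is at most
$1/\lambda$, and it contributes only when $0<\theta_x<\infty$, in which case $x$
is pivotal. Hence
\[
\frac{\partial h_n}{\partial\lambda}\le\frac1\lambda\sum_x\BP(x\text{ is pivotal}),
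\]
and Lemma \ref{leminfl} gives (\ref{eqcomp}) as well.
\end{proof}

\end{document}
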